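# Uniqueness in law with respect to a sub-invariant measure for degenerate SDEs with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniqueness in law, for almost every starting point, for singular degenerate SDEs in $\mathbb R^d$ among right processes with a prescribed sub-invariant measure $\widehat\mu$. The diffusion matrix is only measurable, and neither invariance of $\widehat\mu$ nor non-explosion is required. This removes the hypothesis of $L^1$-uniqueness from a theorem of Lee and Trutnau, and with it the Hölder continuity used to verify that hypothesis. For $d\ge3$ we show that $L^1$-uniqueness can fail in their framework, even for a uniformly elliptic, divergence free matrix. In the same example, uniqueness in law is lost if the Markov property is dropped, or if sub-invariance is required only up to a factor close to one.

## 1 Introduction

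This work concerns the SDE
$$X_t=X_0+\int_0^t\widehat\sigma(X_s)\,dW_s+\int_0^t\mathbf G(X_s)\,ds,\qquad \widehat\sigma\widehat\sigma^T=\widehat A:=\tfrac1\psi A, \tag{1}$$
its generator $L$, and a given measure $\widehat\mu=\psi\rho\,dx$. The matrix $A$ is locally uniformly elliptic, while $1/\psi$ may degenerate and $\mathbf G$ may be locally unbounded.

Under assumptions **(A)**, recalled in Section 2, Lee and Trutnau [LT] construct a Hunt process $\mathbb M$ for (1) with sub-invariant measure $\widehat\mu$. Their main theorem [LT, Theorem 5.3] gives uniqueness in law among right processes with this sub-invariant measure, provided that $(L,C_0^\infty(\mathbb R^d))$ is $L^1(\mathbb R^d,\widehat\mu)$-unique. They verify this proviso when $A$ is locally Hölder continuous and $\widehat\mu$ is invariant.

**Conditional uniqueness in law:** We show that the proviso is unnecessary. Under **(A)** alone, every right process that has $\widehat\mu$ as sub-invariant measure and solves the martingale problem up to explosion has the law of $\mathbb M$ (Corollary 5.2). Our main result, Theorem 5.1, needs even less than **(A)**. It assumes nothing about $\operatorname{div}A$ and no decomposition of the drift. Its essential hypotheses are $\sqrt\rho\in H^{1,2}_{loc}$ and $\psi\mathbf G\in L^2_{loc}(\rho\,dx)$.

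**Methods:** Proofs of $L^1$-uniqueness rest on Sobolev regularity for *all* bounded solutions of the adjoint equation. We prove regularity only for those solutions that come from the dual resolvent of a Markov solution (Theorem 3.1). Sub-invariance bounds their mean square increments along the process. A Krylov–Safonov type lower bound, valid for measurable coefficients, turns this into a gradient bound. A comparison principle then identifies the resolvent.

**Failure of $L^1$-uniqueness:** For $d\ge3$ our result cannot be reached through $L^1$-uniqueness. Theorem 6.1 provides a uniformly elliptic $A$ with $\operatorname{div}A=0$ and a bounded, compactly supported $g\notin H^{1,2}_{loc}$ with $\sum_{i,j}\partial_i\partial_j(a_{ij}g)=0$. It follows that $L^1$-uniqueness can fail under **(A)** although $\widehat\mu$ is an invariant probability measure. It also follows that both the Markov property and exact sub-invariance are needed in Theorem 5.1 (Theorem 6.4).

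**Related work:** The approach through $L^1$-uniqueness goes back to Stannat [St]; see also [LST]. The closest later result known to us is due to Lee [L]. For Lebesgue measure, he proves $H^{1,2}_{loc}$-regularity of bounded adjoint solutions when $A\in VMO_{loc}$ and $\operatorname{div}A\in L^2_{loc}$, and asks whether these assumptions can be weakened. Theorem 6.1 shows that the $VMO$ assumption cannot be omitted.

Uniqueness among *symmetric* Markovian extensions is studied in [RZ, Eb]; our extensions need not be symmetric. That the martingale problem can be ill-posed for measurable uniformly elliptic coefficients is due to Nadirashvili [N]; see also Safonov [Sa]. Our example has the additional features that $A$ is divergence free and that the competing solutions have bounded stationary densities. Le, Sun and Tran [LeST] recently used a laminate-like construction to disprove $W^{1,1}$ estimates for non-divergence equations.

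Several techniques are borrowed. Energy bounds through resolvents come from Dirichlet form theory [MR, St], and the mollification in Lemma 4.1 is in the spirit of [DL]. Section 6 uses the convex integration scheme of [MS, Ki, DS], with splittings of the staircase type [Fa]. Related configurations for divergence free matrix fields appear in [GN].

**Organization of the paper:** Section 2 fixes the framework. Sections 3 and 4 contain the regularity and comparison results, from which uniqueness in law is derived in Section 5. The counterexample occupies Section 6. Two auxiliary lemmas, independent of the other sections' results, are proved in Section 7.

## 2 Notation and framework

We write $B_r(z)$ for open balls, $B_r=B_r(0)$, and $|\cdot|$ for both the Euclidean norm and Lebesgue measure. The subscript in $C_0^k$ means compact support. Throughout, $\eta$ is a standard even mollifier supported in $B_1$, and $\eta_r=r^{-d}\eta(\cdot/r)$. Our standing assumption is the following.

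**(H):** Let $d\ge1$.

- $\rho=\varphi^2>0$ a.e., with $\varphi\in H^{1,2}_{loc}(\mathbb R^d)$, and $\mu:=\rho\,dx$.
- $\psi>0$ is measurable, $1/\psi\in L^\infty_{loc}(\mathbb R^d)$, $\psi\rho\in L^1_{loc}(\mathbb R^d)$, and $\widehat\mu:=\psi\mu$.
- $A$ is measurable and symmetric, and on each ball $V$ it satisfies $\lambda_VI\le A\le\Lambda_VI$ for some $\lambda_V,\Lambda_V>0$.
- $\mathbf b:=\psi\mathbf G\in L^2_{loc}(\mathbb R^d,\mathbb R^d,\mu)$.

The measures $dx$, $\mu$ and $\widehat\mu$ have the same null sets. We abbreviate $L^1:=L^1(\mathbb R^d,\widehat\mu)$. For $u\in C_0^2(\mathbb R^d)$,
$$Lu:=\frac1\psi\Big(\frac12\operatorname{trace}(A\nabla^2u)+\langle\mathbf b,\nabla u\rangle\Big)\in L^1 .$$

**Definition 2.1.** A *Markov extension* is an extension $(\widetilde L,D(\widetilde L))$ of $(L,C_0^\infty(\mathbb R^d))$ that generates a sub-Markovian $C_0$-semigroup of contractions on $L^1$.

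A Markov extension is closed, so by mollification it also extends $(L,C_0^2(\mathbb R^d))$. The contraction property gives
$$\int\widetilde Lu\,d\widehat\mu\le0\qquad\text{for }0\le u\in D(\widetilde L). \tag{2}$$
For bounded measurable $k\ge0$ we put $R^k:=(1+k-\widetilde L)^{-1}$ and denote its adjoint on $L^\infty$ by $(R^k)^*$. The properties of these operators are collected in Lemma 7.1.

Right processes are as in [LST, Definition 3.5]. They have state space $\mathbb R^d$, cemetery $\Delta$ and lifetime $\zeta$, and functions are set to zero at $\Delta$.

**Definition 2.2.** A right process $(\widetilde X_t,\widetilde{\mathbb P}_x)$ is *admissible* if:

(a) $\widehat\mu$ is sub-invariant, that is, $\int\widetilde{\mathbb P}_x(\widetilde X_t\in E)\,\widehat\mu(dx)\le\widehat\mu(E)$ for all Borel sets $E$ and $t\ge0$;

(b) for a.e. $x$, the paths are $\widetilde{\mathbb P}_x$-a.s. continuous on $[0,\zeta)$;

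(c) $u(\widetilde X_t)-u(\widetilde X_0)-\int_0^tLu(\widetilde X_s)\,ds$ is a $\widetilde{\mathbb P}_{v\widehat\mu}$-martingale for all $u\in C_0^\infty(\mathbb R^d)$ and all bounded probability densities $v$ with respect to $\widehat\mu$.

**Remark 2.3.** (i) By (a), the transition function induces a sub-Markovian contraction semigroup $(S_t)$ on $L^1$. It is strongly continuous, by right continuity of the paths and Scheffé's lemma. Condition (c) is then equivalent to $S_tu-u=\int_0^tS_sLu\,ds$ for all $u\in C_0^\infty(\mathbb R^d)$: take expectations in one direction and use the Markov property in the other. Thus (c) says that the generator of $(S_t)$ is a Markov extension.

(ii) As in [LT], a process *solves (1) with respect to $\widehat\mu$* if, under each $\widetilde{\mathbb P}_{v\widehat\mu}$ as in (c), it is continuous from $[0,\infty)$ to $\mathbb R^d$ and satisfies (1). By Itô's formula, such a process is admissible if (a) holds.

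The assumptions of [LT] can be written as follows.

**(A):** **(H)** holds, $\psi\in L^1_{loc}(\mathbb R^d)$, and $\operatorname{div}A\in L^2_{loc}(\mathbb R^d,\mathbb R^d,\mu)$. Moreover,
$$\mathbf B:=\mathbf G-\frac1{2\psi}\operatorname{div}A-\frac1{2\psi\rho}A\nabla\rho$$
lies in $L^2_{loc}(\mathbb R^d,\mathbb R^d,\widehat\mu)$, and $\int\langle\mathbf B,\nabla u\rangle d\widehat\mu=0$ for all $u\in C_0^\infty(\mathbb R^d)$.

We use the following results of [LT], which hold under **(A)**. There is a Markov extension $\overline L$, with semigroup $(T_t)$, and an admissible Hunt process $\mathbb M=(X_t,\mathbb P_x)$ with this semigroup (Theorem 3.5, Proposition 3.11). If $T_t1=1$, then $\mathbb M$ solves (1) (Theorem 3.13). Finally, $T_t1=1$ if for some $M>0$ and a.e. $x$ outside a ball
$$-\frac{\langle\widehat A(x)x,x\rangle}{|x|^2}+\frac12\operatorname{trace}\widehat A(x)+\langle\mathbf G(x),x\rangle\le M|x|^2(\ln|x|+1) \tag{3}$$
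(Theorem 4.2(ii) and the proof of Theorem 5.5).

## 3 Regularity for the adjoint of a Markov extension

In the next theorem it is essential that the test functions range over $D(\widetilde L)$, and not merely over $C_0^\infty(\mathbb R^d)$.

**Theorem 3.1.** *Assume **(H)** and let $\widetilde L$ be a Markov extension. Let $h\in L^\infty(\mathbb R^d)$ and $\kappa\ge0$ satisfy*
$$\Big|\int h\,(1-\widetilde L)v\,d\widehat\mu\Big|\le\kappa\|v\|_\infty\qquad\text{for all bounded }v\in D(\widetilde L). \tag{4}$$
*Then $\varphi h\in H^{1,2}_{loc}(\mathbb R^d)$, and for each $N\ge1$*
$$\|\varphi h\|^2_{H^{1,2}(B_N)}\le C\big(\kappa\|h\|_\infty+\|h\|_\infty^2\big),$$
*where $C$ depends only on $N$ and the data in **(H)**.*

**Proof.** Let $V=B_{N+1}$, and take $\gamma,C_0$ from Lemma 7.2 with $\lambda=\lambda_V$ and $\Lambda=\Lambda_V$. For $0<r<1/3$ put
$$\beta=\gamma r^{-2},\qquad k=\frac\beta\psi1_V,\qquad Qf=R^k(kf)\quad\text{for }f\in L^1(V,\mu).$$
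The function $k$ is bounded and $k\widehat\mu=\beta1_V\mu$. By Lemma 7.1, $Q$ preserves positivity and
$$Q1\le1\ \text{ a.e. on }\mathbb R^d,\qquad \int_VQf\,d\mu\le\int_Vf\,d\mu\quad\text{for }f\ge0. \tag{5}$$
All constants below are independent of $r$ and $h$.

**Step 1: An energy bound.** Set
$$q_x(s)=Q(h^2)(x)-2sQh(x)+s^2Q1(x),\qquad e(x)=q_x(h(x)).$$
For each $s$ we have $q_\cdot(s)=Q((h-s)^2)$ a.e. Using rational $s$ and continuity in $s$, we get $e\ge0$ a.e.

The function $Qh$ belongs to $D(\widetilde L)$, is bounded by $\|h\|_\infty$, and satisfies $(1-\widetilde L)Qh=k(h-Qh)$. By (5) and (4),
$$\int_Ve\,d\mu\le2\int_Vh(h-Qh)\,d\mu=\frac2\beta\int h\,(1-\widetilde L)Qh\,d\widehat\mu\le\frac{2r^2}\gamma\kappa\|h\|_\infty. \tag{6}$$

**Step 2: A lower bound for $Q$.** Let $F=\psi+|\mathbf b|^2\in L^1(V,\mu)$. Let $D=B_r(z)$ with $B_{2r}(z)\subset V$, and let $\Gamma\subset D$ be a Borel set with $|\Gamma|\ge|D|/2$. We claim that
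$$1\le C_2\big(Q1_\Gamma+r^2QF\big)\qquad\text{a.e. on }D, \tag{7}$$
with $C_2$ independent of $z$ and $\Gamma$.

Choose $f_n\in C_0^\infty(D)$ with $0\le f_n\le1$, $\int f_n\,dx\ge|D|/4$ and $f_n\to1_\Gamma$ a.e. Let $w$ be given by Lemma 7.2 for $f=f_n(z+r\,\cdot)$, and set $u(x)=w((x-z)/r)$. Then $u\in C_0^2(V)\subset D(\widetilde L)$. With $C_1=C_0/\gamma$,
$$\begin{aligned}(1+k-L)u&=\frac k\beta\Big(\psi u+\beta u-\frac12\operatorname{trace}(A\nabla^2u)-\langle\mathbf b,\nabla u\rangle\Big)\\&\le k\,C_1\big(r^2\psi+f_n+r|\mathbf b|\big)\\&\le k\Big(\frac12+C_1f_n+r^2\big(C_1\psi+\tfrac12C_1^2|\mathbf b|^2\big)\Big).\end{aligned}$$
Apply $R^k$, and use $u\ge1$ on $D$ and $Q1\le1$. This gives (7) with $f_n$ in place of $1_\Gamma$. By (5), $Qf_n\to Q1_\Gamma$ in $L^1(V,\mu)$, and (7) follows.

**Step 3: Oscillation on small balls.** Let $m_z$ be a median of $h$ on $D$ with respect to Lebesgue measure, and let $\Gamma=D\cap\{h\le m_z\}$. For $s\ge m_z$ we have $(h-s)^2\ge(s-m_z)^21_\Gamma$. Arguing with rational $s$ again, for a.e. $x$,
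$$q_x(s)\ge(s-m_z)^2Q1_\Gamma(x)\qquad\text{for all }s\ge m_z.$$
Hence $e\ge(h-m_z)^2Q1_\Gamma$ a.e. on $\{h\ge m_z\}$. The symmetric argument, with $\Gamma=D\cap\{h\ge m_z\}$, applies on $\{h\le m_z\}$. Multiplying (7) by $(h-m_z)^2$, which is at most $4\|h\|_\infty^2$, we obtain
$$(h-m_z)^2\le C_2E\quad\text{a.e. on }B_r(z),\qquad E:=e+4r^2\|h\|_\infty^2QF. \tag{8}$$
The function $E$ does not depend on $z$. By (5) and (6),
$$\int_VE\,d\mu\le Cr^2\big(\kappa\|h\|_\infty+\|h\|_\infty^2\big). \tag{9}$$

**Step 4: Smooth approximation.** Take a partition of unity $\chi_z\in C_0^\infty(B_r(z))$, $z\in rd^{-1/2}\mathbb Z^d$, with $\sum_z|\nabla\chi_z|\le C/r$. If $B_r(z)$ meets $B_N$, then $B_{2r}(z)\subset V$. On $B_N$ define $h_r=\sum_zm_z\chi_z$. Then $|h_r|\le\|h\|_\infty$ and
$$h_r-h=\sum_z(m_z-h)\chi_z,\qquad\nabla h_r=\sum_z(m_z-h)\nabla\chi_z.$$
By (8), $|h_r-h|^2+r^2|\nabla h_r|^2\le CE$ a.e. on $B_N$. So (9) shows that $\varphi h_r\to\varphi h$ in $L^2(B_N,dx)$ as $r\to0$. Since $\nabla(\varphi h_r)=\varphi\nabla h_r+h_r\nabla\varphi$, it also shows that $\varphi h_r$ satisfies the asserted $H^{1,2}(B_N)$ bound. Weak compactness completes the proof. $\square$

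## 4 Comparison of Markov extensions

Under **(H)** the operator $L$ need not have a divergence form, so we cannot integrate by parts. The next lemma uses only (2).

**Lemma 4.1.** *Assume **(H)** and that a Markov extension exists. Let $w\in L^\infty(\mathbb R^d)$ satisfy $\varphi w\in H^{1,2}_{loc}(\mathbb R^d)$ and $w\le0$ a.e. outside some ball $B_N$. If*
$$\int w\,(1-L)u\,d\widehat\mu\le0\qquad\text{for all }0\le u\in C_0^\infty(\mathbb R^d),$$
*then $w\le0$ a.e.*

**Proof.** Let $U=B_{N+1}$ and $w_r=w*\eta_r$ for $0<r<1$.

**Step 1: Mollification estimates.** For $|y|\le1$ put
$$\begin{aligned}D_r(x,y)&:=\varphi(x)\frac{w(x-ry)-w(x)}r\\&=\frac{(\varphi w)(x-ry)-(\varphi w)(x)}r-w(x-ry)\frac{\varphi(x-ry)-\varphi(x)}r.\end{aligned}$$
Both $\varphi w$ and $\varphi$ lie in $H^{1,2}_{loc}$, and $w(\cdot-ry)\to w$ boundedly and locally in measure. Hence $D_r(\cdot,y)$ is bounded in $L^2(U,dx)$, uniformly in $r$ and $y$. As $r\to0$ it converges there to $-\langle\mathbf F,y\rangle$, where $\mathbf F=\nabla(\varphi w)-w\nabla\varphi$.

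Integrate $D_r$ in $y$ against $\eta$, $\nabla\eta$ and $\nabla^2\eta$. Since $\eta$ is even, we find that in $L^2(U,dx)$
$$r^{-1}\varphi(w_r-w)\to0,\qquad\varphi\nabla w_r\to\mathbf F,\qquad r\varphi\nabla^2w_r\ \text{ is bounded}. \tag{10}$$

**Step 2: Testing.** Choose $\theta\in C^\infty(\mathbb R)$ with $\theta=0$ on $(-\infty,0]$ and $\theta'>0$ on $(0,\infty)$. Let $\Theta(s)=\int_0^st\theta'(t)\,dt$. The functions $\theta(w_r)$ and $\Theta(w_r)$ are nonnegative and belong to $C_0^\infty(U)$. By the chain rule,
$$L\Theta(w_r)=w_rL\theta(w_r)+\tfrac12\theta'(w_r)\langle\widehat A\nabla w_r,\nabla w_r\rangle.$$
So (2) gives $\int w_rL\theta(w_r)\,d\widehat\mu\le0$. Taking $u=\theta(w_r)$ in the hypothesis, we get
$$\begin{aligned}\int w\,\theta(w_r)\,d\widehat\mu&\le\int(w-w_r)L\theta(w_r)\,d\widehat\mu\\&\le C\int_U|w-w_r|\big(|\nabla^2w_r|+|\nabla w_r|^2+|\mathbf b||\nabla w_r|\big)\varphi^2dx.\end{aligned}$$
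The term with $\nabla^2w_r$ tends to zero by (10) and the Cauchy–Schwarz inequality. Also by (10), $(|\nabla w_r|^2+|\mathbf b||\nabla w_r|)\varphi^2$ converges in $L^1(U,dx)$. Since $w-w_r\to0$ boundedly a.e., the other two terms tend to zero as well. Thus $\int w\,\theta(w)\,d\widehat\mu\le0$, which forces $w\le0$ a.e. $\square$

**Theorem 4.2.** *Assume **(H)**. Let $\widetilde L_1,\widetilde L_2$ be Markov extensions, with associated operators $R_1^k,R_2^k$. Fix $N\ge1$ and let $k_n=n1_{\mathbb R^d\setminus B_N}$. Then*
$$\lim_{n\to\infty}R_1^{k_n}f\le R_2^0f\qquad\text{a.e., for all }0\le f\in L^1.$$

**Proof.** The limit exists by Lemma 7.1(iii). Let $0\le g\in L^1\cap L^\infty$, and put
$$h_n=(R_1^{k_n})^*g,\qquad h=(R_2^0)^*g.$$
By Lemma 7.1(iv), these functions take values in $[0,\|g\|_\infty]$. They satisfy (4), for their respective extensions, with $\kappa=2\|g\|_{L^1}$.

The sequence $h_n$ decreases to some $h_\infty$. The bound in Theorem 3.1 is uniform in $n$, so both $\varphi h_\infty$ and $\varphi h$ lie in $H^{1,2}_{loc}(\mathbb R^d)$. Since $\int k_nh_n\,d\widehat\mu\le\|g\|_{L^1}$, we have $h_\infty=0$ a.e. outside $B_N$.

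For $0\le u\in C_0^\infty(\mathbb R^d)$,
$$\int h_n(1-L)u\,d\widehat\mu=\int(g-k_nh_n)u\,d\widehat\mu\le\int gu\,d\widehat\mu=\int h\,(1-L)u\,d\widehat\mu.$$
Let $n\to\infty$ and apply Lemma 4.1 to $w=h_\infty-h$. This gives $h_\infty\le h$, and hence
$$\int g\lim_nR_1^{k_n}f\,d\widehat\mu=\int h_\infty f\,d\widehat\mu\le\int hf\,d\widehat\mu=\int g\,R_2^0f\,d\widehat\mu.$$
As $g$ was arbitrary, the assertion follows. $\square$

## 5 Uniqueness in law

We can now prove the main result.

**Theorem 5.1.** *Assume **(H)**.*

*(i) If $\widetilde L_1$ is the generator of an admissible process and $\widetilde L_2$ is any Markov extension, then $R_1^0f\le R_2^0f$ for all $0\le f\in L^1$.*

*(ii) Any two admissible processes have the same semigroup on $L^1$. They have the same law for a.e. starting point, and hence for every absolutely continuous initial distribution.*

**Proof.** (i) Let $(\widetilde X_t,\widetilde{\mathbb P}_x)$ be the process. By density we may assume that $f$ is bounded. For bounded Borel $k\ge0$ set $K_t=\int_0^tk(\widetilde X_s)\,ds$ and
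$$u(x)=\widetilde{\mathbb E}_x\int_0^\infty e^{-t-K_t}f(\widetilde X_t)\,dt.$$
The identity $1-e^{-K_t}=\int_0^tk(\widetilde X_s)e^{-(K_t-K_s)}ds$ and the Markov property give $R_1^0f-u=R_1^0(ku)$ a.e. Therefore $u=R_1^kf$ a.e.

Let $\tau_N=\inf\{t\ge0:\widetilde X_t\notin B_N\}$. For $k=k_n$ as in Theorem 4.2, we have $K_t=0$ for $t\le\tau_N$. That theorem thus yields
$$\widetilde{\mathbb E}_x\int_0^{\tau_N}e^{-t}f(\widetilde X_t)\,dt\le R_2^0f(x)\qquad\text{for a.e. }x.$$
By Definition 2.2(b), $\tau_N\uparrow\zeta$ almost surely for a.e. $x$. Monotone convergence proves (i).

(ii) Applying (i) in both directions gives $R_1^0=R_2^0$. So the generators, and hence the semigroups $(S_t)$, coincide. For either process, and $f_1,\dots,f_n\in C_0(\mathbb R^d)$, the Markov property gives
$$\widetilde{\mathbb E}_x\prod_{i=1}^nf_i(\widetilde X_{t_i})=S_{t_1}\big(f_1S_{t_2-t_1}(f_2\cdots S_{t_n-t_{n-1}}f_n)\big)(x)\qquad\text{for a.e. }x.$$
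One null set serves for all rational times $t_1<\dots<t_n$ and all $f_i$ in a countable, uniformly dense set. Off this null set, right continuity of the paths shows that all finite-dimensional distributions agree. $\square$

Theorem 5.1 makes no claim of existence. Under **(A)**, existence is supplied by [LT], and we obtain the following.

**Corollary 5.2.** *Assume **(A)**.*

*(i) Every admissible process has the law of $\mathbb M$ for a.e. starting point.*

*(ii) A right process with sub-invariant measure $\widehat\mu$ that solves (1) with respect to $\widehat\mu$ exists if and only if $T_t1=1$ for all $t>0$. It is then unique in law for a.e. starting point. In particular, (3) alone implies existence and uniqueness.*

*(iii) If $T_t1=1$ for all $t>0$, or if $\widehat\mu$ is $(T_t)$-invariant, then $\overline L$ is the only Markov extension.*

**Proof.** Since $\mathbb M$ is admissible, (i) follows from Theorem 5.1.

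A process as in (ii) is admissible and has infinite lifetime. By (i) the same holds for $\mathbb M$, so $T_t1=1$. The converse is the existence result recalled in Section 2.

For (iii), let $R^0$ belong to any Markov extension and put $\overline G=(1-\overline L)^{-1}$. By Theorem 5.1(i), $R^0-\overline G$ preserves positivity. If $\widehat\mu$ is invariant, then $\int(R^0-\overline G)f\,d\widehat\mu\le0$ for $f\ge0$, so $R^0=\overline G$. If $T_t1=1$, then for $0\le f\le1$ with bounded support and large $n$,
$$0\le(R^0-\overline G)f\le(R^0-\overline G)1_{B_n}\le1-\overline G1_{B_n}\longrightarrow0\quad\text{a.e.}$$
Again $R^0=\overline G$. $\square$

The explicit criterion [LT, Theorem 5.5] requires locally Hölder continuous $A$. For infinite $\widehat\mu$ it also requires the analogue of (3) for the dual drift $\mathbf G-2\mathbf B$. Corollary 5.2(ii) requires neither. The next example shows that the gain is real even for constant $A$.

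**Example 5.3.** Let $d=1$, $A=\psi=1$, $\rho(x)=e^{-(x^-)^2}$ and $\mathbf B=1/\rho$. Then **(A)** holds, with $\mathbf G=-x+e^{x^2}$ for $x<0$ and $\mathbf G=1$ for $x\ge0$. Condition (3) is satisfied, so Corollary 5.2(ii) applies. The dual drift equals $-x-e^{x^2}$ for $x<0$, so the dual process explodes by Feller's test. Thus $\widehat\mu$ is not invariant, and $L^1$-uniqueness fails [LT, Theorems 4.1 and 4.2].

## 6 A counterexample to $L^1$-uniqueness

**Theorem 6.1.** *There are a measurable symmetric matrix field $A$ and a measurable function $g$ on $\mathbb R^3$ such that:*

- *$\frac18I\le A\le64I$ and $\operatorname{div}A=0$;*
- *$|g|\le1$, and $g$ is not a.e. zero;*
- *$A=I$ and $g=0$ outside $B_1$;*
- *$\int g\operatorname{trace}(A\nabla^2u)\,dx=0$ for all $u\in C_0^\infty(\mathbb R^3)$.*

*Moreover, $g\notin H^{1,2}_{loc}(\mathbb R^3)$.*

We will construct the pair $(A,gA)$. Let $\mathbb S$ be the space of symmetric $3\times3$ matrices, and call the elements $(a,m)$ of $\mathbb S^2$ *states*. Two states $(a,m)$ and $(a',m')$ are *compatible in the direction* of a unit vector $\xi$ if
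$$(a-a')\xi=0,\qquad\langle(m-m')\xi,\xi\rangle=0.$$
For $E\subset\mathbb S^2$ put $E_0=E$, and let $E_{j+1}$ be the union of all segments with compatible endpoints in $E_j$. Set $E^{lc}=\bigcup_jE_j$.

We use three immediate properties. First, $(E^{lc})^{lc}=E^{lc}$. Second, $E^{lc}$ contains every convex combination of states of $E^{lc}$ that are pairwise compatible in one fixed direction. Third, if $E$ is open, then so is each $E_j$, because compatibility is invariant under translations.

Our target set is
$$K=\{(a,ca):a\in\mathcal U,\ |c|<1\},\qquad\mathcal U=\{a\in\mathbb S:\tfrac18I<a<64I\}.$$

**Lemma 6.2.** *There is a bounded open set $O\supset K$ such that $O^{lc}=O$, and $O\subset W^{lc}$ for every open set $W\supset K$.*

**Proof.** Relative to an orthonormal basis $e_1,e_2,e_3$, write
$$[a_1,a_2,a_3;h_1,h_2,h_3]=\big(\operatorname{diag}(a_i),\operatorname{diag}(a_ih_i)\big).$$
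Let $\Sigma$ be the set of all states $[16,1,1;c+y,c,c]$ with $|c|+9|y|<1$, in all orthonormal bases. Define $O$ as the interior of $(K\cup\Sigma)^{lc}$. It is bounded. Since $O^{lc}$ is open and contained in $(K\cup\Sigma)^{lc}$, we have $O^{lc}=O$.

**Step 1: $\Sigma\subset W^{lc}$ for every open $W\supset K$.** Direct computation gives
$$\begin{aligned}[16,1,1;9,0,0]&=\tfrac16[16,4,1;9,-3,3]+\tfrac16[16,1,4;9,3,-3]+\tfrac23[16,\tfrac14,\tfrac14;9,9,9],\\ [16,4,1;9,-3,3]&=\tfrac34[16,1,1;11,3,3]+\tfrac3{16}[1,16,1;3,-5,3]+\tfrac1{16}[61,4,1;3,3,3].\end{aligned}$$
The states in the first line are compatible in direction $e_1$, and those in the second in direction $e_3$. Exchanging $e_2$ and $e_3$ in the second line splits $[16,1,4;9,3,-3]$ in the same way.

Now apply the linear map $(a,m)\mapsto(a,\frac y9m+ca)$, which preserves compatibility. It follows that a state of $\Sigma$ with parameters $(y,c)$ lies in the hull of points of $K$ and of states with parameters
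$$(y',c')=\big(\pm\tfrac89y,\ c+\tfrac13y\big).$$
Since $|c'|+9|y'|\le|c|+9|y|$, these states are again in $\Sigma$, and we may iterate.

After $n$ iterations, the remaining states of $\Sigma$ are within distance $C(8/9)^n$ of the set
$$\{(a,sa):a\text{ has eigenvalues }16,1,1,\ |s|\le|c|+9|y|\}.$$
This is a compact subset of $K$, so for large $n$ they lie in $W$. This proves Step 1, and hence $O\subset W^{lc}$.

**Step 2: $K\subset O$.** Fix $(a_0,c_0a_0)\in K$. Choose a compact set $\mathcal C=\{\lambda'I\le a\le\Lambda'I\}\subset\mathcal U$ containing $I$ and a neighborhood of $a_0$. Choose $\vartheta\in(0,1)$ so small that
$$a'':=\frac{a-\vartheta a'}{1-\vartheta}\in\mathcal U\qquad\text{for all }a,a'\in\mathcal C.$$
Suppose that $a,a'\in\mathcal C$ and $(a-a')\xi=0$. Given $c\in\mathbb R$ and $R\in\mathbb S$, put
$$s=\frac{\langle R\xi,\xi\rangle}{\langle a\xi,\xi\rangle},\qquad c'=c+s,\qquad R'=\frac{R-sa}\vartheta.$$
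Then
$$(a,ca+R)=\vartheta\,(a',c'a'+R')+(1-\vartheta)\,(a'',c'a'').$$
The two states on the right are compatible in direction $\xi$, and $|c'-c|+|R'|\le C|R|$.

A state near $(a_0,c_0a_0)$ has the form $(a,c_0a+R)$ with $a\in\mathcal C$ and $R$ small. In an eigenbasis of $a$, apply this splitting twice: from $\operatorname{diag}(a_1,a_2,a_3)$ to $\operatorname{diag}(a_1,1,1)$ with $\xi=e_1$, and then to $I$ with $\xi=e_2$. Apart from two points of $K$, we are left with a state $(I,m)$ with $|m-c_0I|\le C|R|$.

In an eigenbasis of $m$, this state is
$$\begin{aligned}[1,1,1;c+r_1,c+r_2,c]={}&\tfrac1{32}[16,1,1;c+2r_1,c,c]+\tfrac1{32}[1,16,1;c,c+2r_2,c]\\&+\tfrac{15}{16}[\tfrac12,\tfrac12,1;c,c,c],\end{aligned}$$
where $|c-c_0|+|r_1|+|r_2|\le C|R|$. The three states on the right are compatible in direction $e_3$. For small $R$ they lie in $K\cup\Sigma$. So a neighborhood of $(a_0,c_0a_0)$ is contained in $(K\cup\Sigma)^{lc}$. $\square$

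Let $\mathcal X_0$ be the set of smooth maps $z=(a,m):\mathbb R^3\to O$ such that $z-(I,0)$ has compact support in $B_1$ and
$$\operatorname{div}a=0,\qquad\sum_{i,j}\partial_i\partial_jm_{ij}=0. \tag{11}$$
Let $\mathcal X$ be its weak closure in $L^2(B_1)$. As $O$ is bounded, $\mathcal X$ is a compact metrizable space in the weak topology.

**Lemma 6.3.** *Let $W$ be open with $K\subset W\subset O$, and let $\varepsilon>0$. The maps $z\in\mathcal X_0$ with $|\{x\in B_1:z(x)\notin W\}|<\varepsilon$ are dense in $\mathcal X$.*

**Proof.** **Step 1: Potentials.** Let $\bar z=(\bar a,\bar m)$ be the difference of two states compatible in direction $\xi$. For $p\in\mathbb R^3$ define
$$\begin{aligned}P_1(p)&=\langle\xi,p\rangle^2\bar a-\langle\xi,p\rangle(\bar ap\otimes\xi+\xi\otimes\bar ap)+\langle\bar ap,p\rangle\,\xi\otimes\xi,\\P_2(p)&=\langle\xi,p\rangle^2\bar m-\langle\bar mp,p\rangle\,\xi\otimes\xi.\end{aligned}$$
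Then $P_1(p)p=0$ and $\langle P_2(p)p,p\rangle=0$. So, with $P=(P_1,P_2)$, the field $P(\nabla)\Phi$ satisfies (11) for every smooth $\Phi$. Also $P(\xi)=\bar z$. Hence, for $\chi\in C_0^\infty(\mathbb R^3)$ and smooth periodic $H$,
$$P(\nabla)\big(n^{-2}\chi H(n\langle\xi,x\rangle)\big)=\chi H''(n\langle\xi,x\rangle)\,\bar z+O(1/n) \tag{12}$$
uniformly in $x$. This field tends weakly to zero as $n\to\infty$.

**Step 2: Descending through the hull.** By Lemma 6.2, the open sets $W_j$ increase to $O$. For $z\in\mathcal X_0$ let
$$\delta_j(z)=|\{x\in B_1:z(x)\notin W_j\}|,$$
so that $\delta_j(z)\to0$ as $j\to\infty$. We show that for every $j$ and $\varepsilon'>0$, the map $z$ is a weak limit of maps $z_n\in\mathcal X_0$ with $\delta_j(z_n)\le\delta_{j+1}(z)+\varepsilon'$. Finitely many applications of this statement prove the lemma.

Let $x_0$ belong to the open set $\Omega=\{x\in B_1:z(x)\in W_{j+1}\}$. There are $\vartheta\in(0,1)$ and $\bar z$ as in Step 1, possibly zero, such that $z(x_0)-\vartheta\bar z$ and $z(x_0)+(1-\vartheta)\bar z$ lie in $W_j$.

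Let $D\subset\Omega$ be a sufficiently small closed ball centered at $x_0$. The states $z(x)+s\bar z$, with $x\in D$ and $s\in[-\vartheta,1-\vartheta]$, form a compact subset of $O$. Those for which $s$ is an endpoint form a compact subset of $W_j$. By Vitali's theorem, finitely many disjoint balls of this kind cover $\Omega$ up to measure $\varepsilon'/2$.

On each such ball add the field (12) to $z$, with the following choices. The cut-off $0\le\chi\le1$ is supported in $D$ and equals one on most of $D$. The function $H''$ takes values in $[-\vartheta,1-\vartheta]$ and equals an endpoint on most of a period; it is obtained by mollifying a two-valued periodic function of mean zero.

For large $n$, the resulting map $z_n$ belongs to $\mathcal X_0$. It takes values in $W_j$ wherever $\chi=1$ and $H''$ equals an endpoint. The remaining part of the balls can be made to have measure less than $\varepsilon'/2$. $\square$

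**Proof of Theorem 6.1.** The inclusion of $\mathcal X$ into $L^2(B_1)$ with its norm topology is a pointwise limit of continuous maps, namely mollifications. By Baire's theorem, its points of continuity are dense in $\mathcal X$.

The open subset $\{(a,m)\in\mathcal X:m\ne0\}$ is not empty. Indeed, $(I,0)\in O$, so it contains $(I,\operatorname{diag}(\partial_2^2\Phi,-\partial_1^2\Phi,0))$ for every nonzero $\Phi\in C_0^\infty(B_1)$ that is small in $C^2$. Choose a point of continuity $z=(A,m)$ with $m\ne0$.

Apply Lemma 6.3 with $W=O\cap\{\operatorname{dist}(\cdot,K)<1/n\}$ and $\varepsilon=1/n$. We obtain $z_n\in\mathcal X_0$ converging weakly to $z$, with $\operatorname{dist}(z_n,K)\to0$ in measure. By the choice of $z$ the convergence is strong, so $z\in\overline K$ a.e. That is, $\frac18I\le A\le64I$ and $m=gA$ with $|g|\le1$.

Extend $z$ by $(I,0)$ outside $B_1$. The equations (11) pass to weak limits, which proves the four listed properties.

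If $g$ were in $H^{1,2}_{loc}$, then $\operatorname{div}(gA)=A\nabla g$, so $\int\langle A\nabla g,\nabla u\rangle dx=0$ for all $u\in C_0^\infty(\mathbb R^3)$. Letting $u$ approximate $g$ would give $g=0$. $\square$

We now draw the consequences for (1). We use the superposition principle in the following form. If the coefficients are bounded and a probability measure $\nu$ satisfies $\int Lu\,d\nu=0$ for all $u\in C_0^\infty(\mathbb R^d)$, then (1) has a weak solution all of whose one-dimensional marginals equal $\nu$. This is [Fi, Theorem 2.6] on finite time intervals, and it extends to $[0,\infty)$ by concatenation.

**Theorem 6.4.** *Let $d\ge3$. There are data satisfying **(A)**, with $\psi=1$, $\mathbf B=0$, $\frac18I\le A\le64I$, $\operatorname{div}A=0$ and smooth bounded $\mathbf G$, for which $T_t1=1$, the measure $\widehat\mu=\mu$ is an invariant probability measure, and the following hold.*

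*(i) For no $p\in[1,\infty)$ is $C_0^\infty(\mathbb R^d)$ a core for the generator of $(T_t)$ on $L^p(\mu)$. In particular, $(L,C_0^\infty(\mathbb R^d))$ is neither $L^1$-unique nor essentially self-adjoint.*

*(ii) Equation (1) has a weak solution whose one-dimensional marginals all equal $\mu$, but whose law is not $\mathbb P_\mu$.*

*(iii) For each $\varepsilon\in(0,1)$ there is a Feller process with continuous paths that satisfies Definition 2.2(c) and has an invariant measure $h\mu$ with $|h-1|\le\varepsilon$. Its law differs from that of $\mathbb M$ for a set of starting points of positive measure.*

**Proof.** Let $\rho_1$ be a smooth positive probability density on $\mathbb R$ that is constant on $[-2,2]$ and proportional to $e^{-|t|}$ for large $|t|$. Put $\rho(x)=\prod_i\rho_1(x_i)$. Regard $A$ and $g$ from Theorem 6.1 as functions of $(x_1,x_2,x_3)$, and complete $A$ by an identity block. Then **(A)** holds with $\psi=1$, $\mathbf B=0$ and
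$$\mathbf G=\frac{A\nabla\rho}{2\rho}=\frac{\nabla\rho}{2\rho}.$$

By (3), $T_t1=1$. By Corollary 5.2(iii), $(T_t)$ is the symmetric semigroup associated with the closure of $\frac12\int\langle A\nabla u,\nabla v\rangle d\mu$. Hence $\mu$ is invariant. This form vanishes only on constants, so the spectral theorem gives
$$T_tf\to\int f\,d\mu\quad\text{in }L^2(\mu)\text{ as }t\to\infty. \tag{13}$$

We record one computation. Suppose that a matrix field $A'$ and a function $h'$ are bounded on $\mathbb R^3$, equal $I$ and $1$ outside $B_2$, and satisfy $\sum\partial_i\partial_j(h'a'_{ij})=0$. Let $L'$ denote $L$ with $A'$ in place of $A$. Then
$$\int L'u\,h'\,d\mu=0\qquad\text{for all }u\in C_0^\infty(\mathbb R^d). \tag{14}$$
Indeed, the terms in $x_4,\dots,x_d$ vanish on integrating by parts in those variables. The remaining terms vanish for $(A',h')=(I,1)$. The difference from that case is the pairing of $\frac12(h'A'-I)$ with the Hessian in $(x_1,x_2,x_3)$. It vanishes because $\rho$ is constant in these variables on $B_2$.

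Apply (14) to $(A,1)$ and $(A,1+g)$. The function $g_0=\frac12(g-\int g\,d\mu)$ then satisfies
$$|g_0|\le1,\qquad\int g_0\,d\mu=0,\qquad \int g_0^2\,d\mu>0,\qquad\int g_0\,Lu\,d\mu=0\quad\text{for }u\in C_0^\infty(\mathbb R^d).$$

(i) If $C_0^\infty(\mathbb R^d)$ were a core, the last identity would extend to the whole domain of the generator. Then $\int g_0\,T_tg_0\,d\mu$ would be constant in $t$, contradicting (13). Failure of the core property is equivalent to failure of $L^p$-uniqueness [Eb, Chapter 1].

(ii) Let $\mathbb P^\pm$ be laws of weak solutions with constant marginals $(1\pm g_0)\mu$. Their average $\mathbb P'$ solves the martingale problem, so it is the law of a weak solution. Its marginals equal $\mu$.

Let $Y_T=T^{-1}\int_0^Tg_0(X_t)\,dt$. Then $\mathbb E^\pm Y_T=\pm\int g_0^2\,d\mu$, so $\mathbb E'Y_T^2\ge(\int g_0^2\,d\mu)^2$ for all $T$. On the other hand, $\mathbb E_\mu Y_T^2\to0$ by (13). Thus $\mathbb P'\ne\mathbb P_\mu$.

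(iii) On $\mathbb R^3$ let
$$h=1+\varepsilon g,\qquad h_n=h*\eta_{1/n},\qquad A_n=\frac{(hA)*\eta_{1/n}}{h_n}.$$
The $A_n$ are smooth, satisfy the same ellipticity bounds as $A$, and converge to $A$ a.e. Let $L_n$ be the corresponding operators and $(P_t^n)$ the semigroups of their unique diffusions. By (14) and the superposition principle, $h_n\mu$ is invariant for $(P_t^n)$.

For $t>0$ and bounded $f$, the functions $P_t^nf$ are Hölder continuous uniformly in $n$, by the Krylov–Safonov estimate [KS]. Moreover, $\mathbb E_x^n|X_t-x|^4\le Ct^2$ for $t\le1$, uniformly in $n$ and $x$. By the Arzelà–Ascoli theorem, along a subsequence $P_t^nf\to P_tf$ uniformly, for all $t\ge0$ and all continuous $f$ vanishing at infinity.

The limit $(P_t)$ is a conservative Feller semigroup with invariant measure $h\mu$. It inherits the moment bound, so its process has continuous paths by Kolmogorov's criterion.

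The norms of $P_t^n$ on $L^1(\mu)$ are at most $(1+\varepsilon)/(1-\varepsilon)$. Hence $P_t^n\to P_t$ strongly on $L^1(\mu)$. For $u\in C_0^\infty(\mathbb R^d)$ we have $L_nu\to Lu$ in $L^1(\mu)$, and therefore $P_tu-u=\int_0^tP_sLu\,ds$. As in Remark 2.3, this gives (c).

Finally, $h$ is not constant, so by (13) and symmetry $h\mu$ is not invariant for $\mathbb M$. The laws of the two processes therefore cannot agree for a.e. starting point. $\square$

**Remark 6.5.** The process in (iii) is admissible for the data $(hA,\ \psi=h,\ \rho,\ \mathbf G)$, which satisfy **(H)** and describe the same SDE. By Theorem 5.1, it is the only admissible process for $h\mu$. Thus a single SDE can have different Markov solutions, each determined by its invariant measure.

## 7 Auxiliary results

**Lemma 7.1.** *Let $\widetilde L$ be a Markov extension and let $k\ge0$ be bounded and measurable. Then $R^k$ exists on $L^1$ and preserves positivity. Moreover:*

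*(i) $\int(1+k)R^kf\,d\widehat\mu\le\int f\,d\widehat\mu$ for $0\le f\in L^1$.*

*(ii) If $f\in L^1$ and $f\le1+k$, then $R^kf\le1$.*

*(iii) If $k'\ge k$ is bounded and measurable, then $R^{k'}f\le R^kf$ for $0\le f\in L^1$.*

*(iv) For $0\le g\in L^1\cap L^\infty$, the function $h=(R^k)^*g$ satisfies $0\le h\le\|g\|_\infty$, $\int kh\,d\widehat\mu\le\int g\,d\widehat\mu$, and*
$$\int h\,(1-\widetilde L)v\,d\widehat\mu=\int(g-kh)v\,d\widehat\mu\qquad\text{for all }v\in D(\widetilde L).$$

**Proof.** Let $c\ge\|k\|_\infty$ and $J=(1+c-\widetilde L)^{-1}$. The equation $(1+k-\widetilde L)u=f$ is equivalent to $u=J(f+(c-k)u)$. The right side is a strict contraction in $u$ on $L^1$, so the unique solution is the limit of the iteration started at $0$. Since $(1+c)J$ is sub-Markovian, the iteration preserves $u\ge0$ if $f\ge0$, and $u\le1$ if $f\le1+k$. This proves existence, positivity and (ii).

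Part (i) follows from (2). Part (iii) follows from $R^k-R^{k'}=R^k(k'-k)R^{k'}$.

In (iv), the bounds on $h$ follow from positivity and (i), and the identity is the definition of the adjoint. Finally, by (ii),
$$\int_{B_n}kh\,d\widehat\mu=\int g\,R^k(k1_{B_n})\,d\widehat\mu\le\int g\,d\widehat\mu\qquad\text{for every }n.\qquad\square$$

For $0<\lambda\le\Lambda$, consider the Pucci operator
$$\mathcal M(S)=\inf\{\tfrac12\operatorname{trace}(aS):\lambda I\le a\le\Lambda I\}.$$
We use three known facts, which are elementary for $d=1$. Let $0\le f\in C_0^\infty(B_1)$.

* **(E1)** There is $v\in C^2(B_2)\cap C(\overline B_2)$ with $\mathcal M(\nabla^2v)=-f$ in $B_2$ and $v=0$ on $\partial B_2$ (Evans–Krylov; see [GT, Theorem 17.18]).
* **(E2)** For $s<2$, this solution satisfies $\sup_{B_s}|\nabla v|\le C(d,\lambda,\Lambda,s)(\|v\|_\infty+\|f\|_\infty)$ [CC, Theorem 8.3].
* **(E3)** There are $c>0$ and $\varepsilon_0\in(0,1]$, depending only on $d,\lambda,\Lambda$, such that $\inf_{B_1}v\ge c(\int_{B_1}f^{\varepsilon_0}dx)^{1/\varepsilon_0}$. This is Krylov's quantitative strong maximum principle; see [Si] and also [Ev].

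**Lemma 7.2.** *There are $\gamma,C_0>0$, depending only on $d,\lambda,\Lambda$, with the following property. Let $f\in C_0^\infty(B_1)$ satisfy $0\le f\le1$ and $\int f\,dx\ge|B_1|/4$. Then there is $w\in C_0^2(B_2)$ with*
$$0\le w\le C_0,\qquad|\nabla w|\le C_0,\qquad w\ge1\ \text{ on }B_1,$$
*such that, for every symmetric matrix $a$ with $\lambda I\le a\le\Lambda I$,*
$$\gamma w-\tfrac12\operatorname{trace}(a\nabla^2w)\le C_0f.$$

**Proof.** Take $v$ from (E1). The maximum principle gives
$$0\le v\le\frac{4-|x|^2}{\lambda d}.$$
Since $f^{\varepsilon_0}\ge f$, (E3) gives $v\ge c_0$ on $B_1$, with $c_0=c_0(d,\lambda,\Lambda)>0$.

Put $\delta=c_0/8$ and $v_1=v-\delta(4-|x|^2)$. Then $v_1\ge c_0/2$ on $B_1$, and
$$\tfrac12\operatorname{trace}(a\nabla^2v_1)\ge\delta\lambda d-f.$$
Let $\Phi(t)=((4t/c_0-1)^+)^3$ and $w=\Phi(v_1)$. Then $w\ge1$ on $B_1$. By the upper bound on $v$, the function $w$ is supported in a ball of radius $s=s(d,\lambda,\Lambda)<2$. So $w\in C_0^2(B_2)$, and (E2) gives the bounds on $w$ and $\nabla w$.

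The function $\Phi$ is convex and nondecreasing, with $\Phi(0)=0$. Therefore
$$\tfrac12\operatorname{trace}(a\nabla^2w)\ge\Phi'(v_1)(\delta\lambda d-f),\qquad w\le v_1^+\,\Phi'(v_1)\le\frac4{\lambda d}\Phi'(v_1).$$
With $\gamma=\delta\lambda^2d^2/4$, we conclude that $\gamma w-\frac12\operatorname{trace}(a\nabla^2w)\le\Phi'(v_1)f\le C_0f$. $\square$
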